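\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\seq}[1]{\ensuremath{\langle #1 \rangle}}
\newcommand{\Scan}{\mathrm{Scan}}

\title{A Short Proof that Order Types Can Be Reconstructed\\ from Radial Orderings in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{radial system} of $n$ points lists, around every point, the cyclic order of the others. Several order types may share one radial system. Aichholzer, Kusters, Mulzer, Pilz, and Wettstein showed that the convex hulls of all of them can be computed in $O(n)$ time, after which any orientation query takes constant time. Their algorithm maintains three kinds of hull structures under insertions, and its analysis rests on an earlier classification of the possible hulls.

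We give a short proof that needs neither the structures nor the classification. We run Graham's scan around an arbitrary point. The scan may wrongly discard a hull vertex, but then its stack collapses for good, and the place of the collapse leads to a hull vertex. The proof works directly from the axioms of abstract order types.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $P$ be a set of $n\geq 4$ labeled points, and let $\chi$ be an alternating function that gives a sign $\pm1$ to each ordered triple of distinct points. We abbreviate the statement $\chi(p,q,r)=+1$ by $pqr$. If it holds, then $r$ is \emph{left} of the directed edge $pq$; otherwise, $r$ is \emph{right} of $pq$. We call $\chi$ a \emph{chirotope} if, for all distinct points,
\begin{align}
 pqt,\ qrt,\ rpt &\ \Longrightarrow\ pqr, \tag{I}\label{ax:I}\\
 tsp,\ tsq,\ tsr,\ tpq,\ tqr &\ \Longrightarrow\ tpr. \tag{T}\label{ax:T}
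\end{align}
In the situation of~\eqref{ax:I}, the point $t$ is \emph{inside} the triangle $\seq{p,q,r}$. These are Knuth's axioms~\cite{knuth} for \emph{abstract order types}, that is, for generalized configurations of points in general position. In particular, they hold for the counterclockwise relation of a planar point set with no three points on a line.

An edge is \emph{outer} if no point is left of it. We take two basic facts from Knuth~\cite{knuth}. First, if $\chi$ is a chirotope, then so is $-\chi$. Second, the outer edges form a single directed cycle of length at least three, the (clockwise) \emph{convex hull}. Its vertices are the \emph{extreme} points. By~\eqref{ax:T}, a point inside a triangle is never extreme.

\paragraph{Radial systems.}
The \emph{radial ordering} $R(t)$ is the counterclockwise cyclic order of the other points around~$t$. In terms of $\chi$, it reads as follows from any starting point $s$ (cf.~\cite{ck}):
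\begin{equation}
\text{$s$, then the points left of $ts$, then the points right of $ts$,}
\tag{R}\label{eq:R}
\end{equation}
where, within each of the two groups, $p$ precedes $q$ iff $tpq$. Reading from $p$, we see that
\begin{equation}
\text{$(p,q,r)$ is in cyclic order in $R(t)$}\iff\text{at least two of $tpq$, $tqr$, $trp$ hold.}
\tag{M}\label{eq:M}
\end{equation}
The family $R$ of these orderings is the \emph{radial system} of $\chi$, and $\chi$ is a \emph{realization} of $R$. The set of all realizations is denoted by $T(R)$. An order type is usually defined as a pair $\{\chi,-\chi\}$. Since $-\chi$ has the reversed orderings, the distinction plays no role here.

\paragraph{Related work.}
Aichholzer, Cardinal, Kusters, Langerman, and Valtr~\cite{urs} proved the tight bound $|T(R)|\leq n-1$ for $n\geq5$, classified the ways in which the hulls of the realizations can overlap, and computed $T(R)$ in polynomial time. They, and Pilz and Welzl~\cite{ooo}, also characterized the triangles that occur as hulls. A closely related result characterizes pseudo-linear drawings of complete graphs by a forbidden drawing of~$K_4$; see~\cite{amrs,bfk}.

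Building on the classification and the characterization, Aichholzer, Kusters, Mulzer, Pilz, and Wettstein~\cite{akmpw} obtained a linear-time algorithm, and they showed that this is optimal. Their algorithm inserts points into a structure of one of three types. The proof treats the transitions between the types case by case, amortizes over phases, and ends with two separate procedures that remove false candidates. We know of no other proof of the linear bound.

\paragraph{Our results.}
As in~\cite{akmpw}, each radial ordering is stored together with the ranks of its elements. In constant time we can thus perform a \emph{triple test}, which returns the cyclic order of three points around a fourth, and we can step to a neighbor in an ordering. (The algorithm of~\cite{akmpw} also uses both operations; see Section~3.2.1 there.) We give a new proof of the main theorem of that paper.

\begin{theorem}[{\cite[Theorem~1.4]{akmpw}}]\label{thm:main}
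Let $R$ be the radial system of an abstract order type on $n$ points. With $O(n)$ triple tests and $O(n)$ further time, we can list the convex hulls of all chirotopes in $T(R)$. Given an entry of the list and a triple of points, we can evaluate the corresponding chirotope on the triple in constant time.
\end{theorem}

An edge of a hull with four or more vertices can be recognized in constant time (Lemma~\ref{lem:forced}), and Graham's scan~\cite{graham} runs into such an edge if there is one. If all hulls are triangles, four scans give at most six points that together meet every hull (Corollary~\ref{cor:six}). These two observations are the new ingredients. It then remains to list the hulls through one given point, which takes one more pass with a stack in each direction. Where a lemma goes back to earlier work we say so, but we prove all of them.

\section{Recognizing Convex Hulls}\label{sec:recognizing}

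From now on, $R$ is a fixed radial system with $T(R)\neq\emptyset$.

\subsection{Convex Quadrilaterals}

We write $Q(a,b,c,d)$ if $dab$, $abc$, $bcd$, and $cda$ all hold, so that $\seq{a,b,c,d}$ is a counterclockwise convex quadrilateral. The next two lemmas are well known; see~\cite{kyncl} and~\cite[Observation~3.1 and Lemma~3.3]{akmpw}.

\begin{lemma}\label{lem:quad}
The predicate $Q$ is the same in all realizations of $R$, and four triple tests decide it.
\end{lemma}

\begin{proof}
We claim that $Q(a,b,c,d)$ holds iff we have the cyclic orders $(b,c,d)$ around $a$, $(c,d,a)$ around $b$, $(d,a,b)$ around $c$, and $(a,b,c)$ around $d$. Call the corner $a$ \emph{positive} if $dab$, and likewise for the other corners. By~\eqref{eq:M}, the condition at $a$ asks for two of the following: $b$ is positive, $d$ is positive, $a$ is not positive. So four positive corners satisfy all conditions. Conversely, the condition at $a$ yields one positive corner, and the condition at a positive corner makes both its neighbors positive.
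\end{proof}

\begin{lemma}\label{lem:query}
A realization $\chi$ is determined by $R$ and any one outer edge $ab$. From these, each value of $\chi$ can be computed in constant time.
\end{lemma}

\begin{proof}
Cut $R(a)$ into a linear order that ends with $b$. A comparison in this order costs at most one triple test. By~\eqref{eq:R}, $p$ precedes $q$ iff $apq$. This settles the triples that contain $a$. It also shows that, for $p,q,r$ in increasing order, $pqr$ is equivalent to $Q(a,p,q,r)$.
\end{proof}

\subsection{Hulls with at Least Four Vertices}

For an edge $ab$, let $c=c(ab)$ be the successor of $b$ in $R(a)$, and let $d=d(ab)$ be the predecessor of $a$ in $R(b)$. If $ab$ is outer, then by~\eqref{eq:R} so are $ca$ and $bd$. Hence we can walk along a hull in constant time per edge. Call $ab$ \emph{forced} if $c\neq d$ and $Q(a,b,c,d)$ fails. This can be tested in constant time.

\begin{lemma}\label{lem:forced}
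Every outer edge of a realization with at least four extreme points is forced. A forced edge is outer in every realization.
\end{lemma}

\begin{proof}
In the first statement, $c,a,b,d$ are consecutive on the hull, so $c\neq d$, and $abc$ fails. For the second, suppose that $c\neq d$ and that some realization has points left of $ab$. By~\eqref{eq:R}, $c$ is the first of these points around $a$, and $d$ is the last of them around $b$. Thus $abc$, $abd$, $acd$, and $bcd$ hold. This is $Q(a,b,c,d)$, so $ab$ is not forced.
\end{proof}

\subsection{Triangular Hulls}

Call an edge $xy$ \emph{thin} if there are no $p,q$ with $Q(x,y,p,q)$. This depends only on $R$, and the outer edges of every realization are thin. The points left of a thin edge $xy$ are nested:
\begin{equation}
\text{if $p$ and $q$ are left of $xy$ and $xpq$, then $p$ is inside $\seq{x,y,q}$.}
\tag{N}\label{eq:N}
\end{equation}
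Indeed, three of the four conditions for $Q(x,y,p,q)$ hold, so the remaining one, $ypq$, fails.

The next lemma is a variant of the characterization in~\cite{urs,ooo}, from which we take the partition into three classes. What matters for us is that condition~(2) does not mention $b$.

\begin{lemma}\label{lem:triangle}
Suppose that all realizations have triangular hulls. Let $ab$ and $ca$ be thin, where $c=c(ab)$. Then the following are equivalent.
\begin{enumerate}
\item[(1)] $\seq{a,b,c}$ is the convex hull of some realization.
\item[(2)] $a$ is extreme in some realization.
\item[(3)] $bc$ is thin.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (1) implies (2). If $ab$ is outer in some realization, then its hull is $\seq{a,b,c}$ and all three statements hold. So assume otherwise. In every realization, $c$ is then the first point left of $ab$ around $a$. Hence $abc$ holds, and no point is inside $\seq{a,b,c}$. By~\eqref{eq:N}, if $p\neq c$ is left of $ab$, then $c$ is inside $\seq{a,b,p}$, and so $p$ is right of $bc$ and of $ca$. The same argument applies to any thin side of the triangle:
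\begin{equation}
\text{a point $p\notin\{a,b,c\}$ left of a thin side is right of the other two sides.}
\tag{$*$}\label{eq:star}
\end{equation}

\emph{(2) implies (3).} Take a realization in which $a$ is extreme. By~\eqref{eq:star}, a point $p\neq a$ left of $bc$ would be right of $ab$ and of $ca$, which would put $a$ inside $\seq{b,c,p}$. So only $a$ is left of $bc$, and $bc$ is thin.

\emph{(3) implies (1).} Take any realization $\chi$. Let $A\ni a$, $B\ni b$, and $C\ni c$ be the sets of points left of $bc$, $ca$, and $ab$, respectively. These \emph{classes} are disjoint by~\eqref{eq:star}, and they cover $P$ by~\eqref{ax:I}. Define $\chi'$ from $\chi$ by reversing every triple that meets all three classes. In $\chi'$, no point is left of $ab$, $bc$, or $ca$. It remains to show that $\chi'\in T(R)$.

Consider four points $p,q,r,s$ that meet all classes, with $p$ and $q$ in the same class. Restrict $\chi$ to $\{a,b,c,p,q,r,s\}$. By~\eqref{eq:N}, each class has at most one extreme point in this restriction, so the hull is a triangle with one vertex per class. As $a,b,c$ are the innermost points of their classes, these vertices are $r$, $s$, and one of $p,q$. After renaming, $p$ is inside $\seq{r,s,q}$. The true triples on our four points are therefore
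\[
 sqp,\ qrp,\ rsp,\ rsq\quad\text{in }\chi,\qquad\qquad
 sqp,\ qrp,\ srp,\ srq\quad\text{in }\chi'.
\]
The second list describes a triangle $\seq{s,r,p}$ with $q$ inside, so it satisfies~\eqref{ax:I}. Under~\eqref{eq:M}, both lists give the cyclic orders $(r,s,q)$ around $p$, $(r,p,s)$ around $q$, $(s,p,q)$ around $r$, and $(q,p,r)$ around $s$. On all other sets of four points, $\chi'$ equals $\chi$. Thus $\chi'$ satisfies~\eqref{ax:I}, and \eqref{eq:M} holds for $\chi'$ and $R$.

Axiom~\eqref{ax:T} now follows. For any edge $ts$ and any points $p,q$ left of it in $\chi'$, \eqref{eq:M} says that $tpq$ holds in $\chi'$ iff $p$ precedes $q$ in $R(t)$ read from $s$, and this relation is transitive. So $\chi'$ is a chirotope, and by~\eqref{eq:M} its radial system is $R$.
\end{proof}

\section{Finding the Hulls by Scanning Radial Orderings}\label{sec:finding}

Fix a point $v$ and put $m=n-1$. Write $R(v)=\seq{x_0,\dots,x_{m-1}}$, and extend the sequence periodically. A triple of indices $i<j<k<i+m$ is a \emph{cap} if $Q(v,x_i,x_j,x_k)$. Caps depend only on $R$, and we can test for them in constant time.

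For the analysis, fix a realization $\chi$. An interval $[i,k]$ with $i<k<i+m$ is \emph{narrow} if $vx_ix_k$. For a point set, this means that the interval spans an angle less than $\pi$ at $v$. By~\eqref{eq:R}, subintervals of narrow intervals are narrow. Hence
\[
\text{$(i,j,k)$ is a cap}\iff\text{$[i,k]$ is narrow and $x_ix_jx_k$.}
\]
The first two parts of the next lemma express the familiar monotonicity of signotopes~\cite{fw}.

\begin{lemma}\label{lem:caps}
Let $i<j<k<l$.
\begin{enumerate}
\item[(a)] If $[i,l]$ is narrow and $(i,j,k)$ and $(j,k,l)$ are caps, then $(i,k,l)$ is a cap.
\item[(b)] Suppose $(i,j,k)$ is not a cap. If $(i,j,l)$ is a cap, then so is $(i,k,l)$. If $(i,k,l)$ is a cap, then so is $(j,k,l)$.
\item[(c)] If $[i,k]$ is narrow and $x_j$ is extreme, then $(i,j,k)$ is a cap.
\end{enumerate}
\end{lemma}

\begin{proof}
If (c) failed, then $x_j$ would be inside $\seq{v,x_i,x_k}$. In (a) and (b), the hypotheses make $[i,l]$ narrow. With $(p,q,r,s)=(x_i,x_j,x_k,x_l)$, it thus suffices to show that the sequence
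\[
\sigma_1=\chi(p,q,r),\quad \sigma_2=\chi(p,q,s),\quad \sigma_3=\chi(p,r,s),\quad \sigma_4=\chi(q,r,s)
\]
changes sign at most once. Since $p,q,r$ are left of $sv$, axiom~\eqref{ax:T} shows that $\sigma_2=\sigma_4$ implies $\sigma_3=\sigma_4$. We are done if also $\sigma_1=\sigma_4$ implies $\sigma_2=\sigma_4$.

The point $p$ is left of $qv$, while $r$ and $s$ are right of it. So $R(q)$ contains $(p,r,s)$ if $\sigma_4=+1$, and $(p,s,r)$ otherwise. Now read $R(q)$ from $p$. If $\sigma_1=\sigma_4=+1$, then $r$ is right of $qp$, and hence so is the later point $s$. If $\sigma_1=\sigma_4=-1$, then $r$ is left of $qp$, and hence so is the earlier point $s$. In both cases $\sigma_2=\sigma_4$.
\end{proof}

\subsection{Finding an Extreme Point}

In this subsection, we start $R(v)$ at a chosen point $w=x_0$, and we identify the points other than $v$ with their indices $0,\dots,m-1$. The procedure $\Scan(v,w)$ is Graham's scan with caps in place of left turns. Its stack initially holds $w$. For $k=1,\dots,m-1$, it performs
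\begin{quote}
\emph{Step $k$:} While the stack has at least two entries and its top two entries $i<j$ do not form a cap $(i,j,k)$, pop $j$. Then push $k$.
\end{quote}
This takes $O(n)$ time, and three consecutive entries of the stack always form a cap. A step is a \emph{collapse} if it begins with at least three entries and ends with two. If there is a collapse, the scan returns $(z,S)$, where step $z$ is the last collapse and $S$ is the stack just before it. (To obtain $S$, run the scan again up to that step.)

\begin{lemma}\label{lem:scan}
Consider a realization in which $v$ and $w$ are not extreme and at least two extreme points are left of $vw$. Let $g<h$ be the first two extreme points after $w$ in $R(v)$.
\begin{enumerate}
\item[(i)] The edge $hg$ is outer, and after step $h$ the top two entries are $g$ and $h$.
\item[(ii)] If there is only one further extreme point $f$, then the scan returns a pair $(z,S)$ such that $g$ and $h$ are consecutive in $S$, $h<z\leq f$, and $g$ is left of $vz$.
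\end{enumerate}
\end{lemma}

\begin{proof}
Let $qp$ be any outer edge. All other points are right of it. So the interval from $p$ to $q$ in $R(v)$ is narrow, and none of its points $y$ gives a cap $(p,y,q)$. By Lemma~\ref{lem:caps}(c), $q$ is the next extreme point after $p$ in $R(v)$. Moreover,
\begin{equation}
\text{if $p$ is on the stack after step $q$, then it lies directly below $q$,}
\tag{$\dagger$}\label{eq:dagger}
\end{equation}
because otherwise repeated use of Lemma~\ref{lem:caps}(a) on the entries from $p$ to $q$ would produce a cap $(p,y,q)$.

(i) We have just seen that $hg$ is outer. Points left of $vw$ come first, so $[w,h]$ is narrow. By Lemma~\ref{lem:caps}(c), $g$ survives all steps up to and including $h$. Now apply~\eqref{eq:dagger}.

(ii) The outer edges are $hg$, $fh$, and $gf$. The last of these gives $vfg$, so $(g,h,f)$ is not a cap. If $h$ survived step $f$, then by~\eqref{eq:dagger} the entries $g,h,f$ would be consecutive, which is impossible. So $h$ is popped in some step $z$ with $h<z\leq f$. Then $(g,h,z)$ is not a cap, and by Lemma~\ref{lem:caps}(c) the interval $[g,z]$ is not narrow. In other words, $g$ is left of $vz$.

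It follows that there is no cap $(i,j,k)$ with $i\leq g$ and $k\geq z$. Hence step $z$, which begins with $w,g,h$ on the stack, pops everything except $w$, and so does every later step. Thus step $z$ is the last collapse, and just before it $g$ and $h$ are still consecutive.
\end{proof}

The stack $S$ contains a hull edge, but we do not know where. A second scan, started at $z$, contains a hull edge in a known place: it spans $w$.

\begin{corollary}\label{cor:six}
In $O(n)$ time, we can find a set $K$ of at most six points that contains an extreme point of every realization with a triangular hull.
\end{corollary}

\begin{proof}
Put any two points $v,w$ into $K$. If $\Scan(v,w)$ returns $(z,S)$, add $z$ and run $\Scan(v,z)$. If this returns $(z',S')$, add the first entry of $S'$ that follows $w$ in $R(v)$. Then do the same with $v$ and $w$ exchanged.

Consider a realization with three extreme points, none of which is $v$ or $w$. By symmetry, at least two of them are left of $vw$. Name the three points $g,h,f$ as in Lemma~\ref{lem:scan}. If $z=f$, we are done. Otherwise $z$ is not extreme, and the first two extreme points after $z$ are $f$ and $g$. Since $g$ is left of $vz$, so is the earlier point $f$. Hence Lemma~\ref{lem:scan}(ii) applies to $\Scan(v,z)$ and shows that $f$ and $g$ are consecutive in $S'$. As $w$ lies between $f$ and $g$, we have added $g$ to $K$.
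\end{proof}

\subsection{Finding the Thin Edges at a Point}

The idea of testing only consecutive pairs of a radial ordering is taken from~\cite[Lemma~3.13]{akmpw}.

\begin{lemma}\label{lem:thin}
For any point $v$, the thin edges that leave or enter $v$ can be found in $O(n)$ time.
\end{lemma}

\begin{proof}
The edge $vx_i$ is thin iff no cap starts with $i$. Say that $i$ is \emph{alive at time $k$} if $0\leq i<k$ and there is no cap $(i,j,l)$ with $l\leq k$. We keep the alive indices on a stack in increasing order, starting with the empty stack at time $0$.

Let $i$ be alive at time $k$, so that no triple $(i,j,k)$ is a cap. By Lemma~\ref{lem:caps}(b), $i$ dies at time $k+1$ iff $(i,k,k+1)$ is a cap, and in that case $(j,k,k+1)$ is a cap for all $j$ with $i<j<k$. So the dying indices are at the top of the stack. To advance to time $k+1$, we pop the top entry $i$ as long as $(i,k,k+1)$ is a cap, and then we push $k$. At time $2m$, the alive indices $i<m$ give the thin edges $vx_i$.

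For the edges entering $v$, read all radial orderings backwards. This replaces $\chi$ by $-\chi$ and so reverses every thin edge.
\end{proof}

\subsection{The Algorithm and Its Running Time}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose two points $v,w$, and run $\Scan(v,w)$ and $\Scan(w,v)$. After every step, record the edge from the top entry to the entry below it. Record also all edges leaving $v$ or $w$. Every realization has an outer edge among these $O(n)$ edges. This is clear if $v$ or $w$ is extreme. Otherwise, two extreme points are left of $vw$ or two are left of $wv$, and Lemma~\ref{lem:scan}(i) applies.

If a recorded edge is forced, then by Lemmas~\ref{lem:forced} and~\ref{lem:query} there is just one realization, and the edge is outer in it. We walk along the hull, report it, and stop.

Otherwise, all hulls are triangles by Lemma~\ref{lem:forced}. Compute the set $K$ of Corollary~\ref{cor:six}. For each $a\in K$, use Lemma~\ref{lem:thin} to list the triangles $\seq{a,b,c}$ in which $c=c(ab)$ and both $ab$ and $ca$ are thin. Every hull through $a$ is on this list. By Lemma~\ref{lem:triangle}, either all listed triangles are hulls or none is. If the list is nonempty, we decide which by testing whether $bc$ is thin for one of them, again with Lemma~\ref{lem:thin}. To avoid repetitions, we report a hull only for the first point of $K$ that it contains.

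Altogether we make a bounded number of passes, each with $O(n)$ triple tests and $O(n)$ further time. By Lemma~\ref{lem:query}, each reported hull belongs to exactly one chirotope in $T(R)$, and any of its edges lets us evaluate that chirotope in constant time.
\end{proof}

\section{Conclusion}

The proof never needs to know how the hulls of different realizations overlap. The scans depend only on $R$, so they can be analyzed in one realization at a time.

The linear lower bound in~\cite[Proposition~3.16]{akmpw} uses triangular hulls. For larger hulls, Lemma~\ref{lem:forced} verifies an outer edge in constant time, and one such edge suffices for all queries. We do not know the answer to the following question.

\begin{problem}
If $R$ is promised to have a realization with at least four extreme points, can an outer edge be found in $o(n)$ time?
\end{problem}

\end{document}
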